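\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\N{{\mathbb N}}
\def\E{{\mathbb E}}\def\P{{\mathbb P}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cS{{\mathcal S}}\def\cW{{\mathcal W}}
\def\eps{\varepsilon}
\def\CONE{{\hbox{\footnotesize\rm CONE}}}

\begin{document}

\title{Localization transition for an undirected\\ self-avoiding copolymer in an emulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a random copolymer, modelled by the undirected self-avoiding walk on $\Z^2$, in a random emulsion. The emulsion consists of square blocks of oil and water, with densities $p$ and $1-p$. A hydrophobic monomer in oil is rewarded with $\alpha$, and a hydrophilic monomer in water with $\beta\le\alpha$. Earlier work on this problem required directed paths, and originally also required that blocks be crossed from corner to corner. Here self-avoidance is the only constraint.

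We prove that the quenched free energy exists when the blocks are large but much smaller than the length of the polymer, and we identify it through a variational problem for curves in the plane. Let $p_c\approx0.407$ be the percolation threshold for blocks that may touch at corners. For $p\ge p_c$ the critical curve is exactly that of a single flat interface. For $p<p_c$ it lies strictly above that curve, is unbounded, and tends to the diagonal as $p\downarrow0$. For $p_c\le p\le1-p_c$, and only then, a localized polymer has the free energy of the flat interface and keeps almost all its monomers near the interfaces.

The subcritical results rest on a crowding estimate for planar self-avoiding walk: long excursions from a common segment are suppressed faster than any power of their lengths.

\medskip\noindent
\emph{Subject classifications.} 60K37, 82B41, 82B44, 82D60.
\end{abstract}

\section{Introduction and main results}

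\subsection{Background}

A chain of hydrophobic and hydrophilic monomers gains energy by staying near an interface between oil and water, and loses entropy by doing so. When the order of the monomers is random and frozen, this competition leads to a \emph{localization transition}. For directed paths near one flat interface, see Bolthausen and den Hollander \cite{BdH} and the survey \cite{CGT}. The undirected self-avoiding walk near one flat interface was studied by Maritan, Riva and Trovato \cite{MRT}, Martin, Causo and Whittington \cite{MCW}, and Madras and Whittington \cite{MW}.

Den Hollander and Whittington \cite{dHW} replaced the flat interface by an \emph{emulsion}, a random arrangement of large blocks of oil and water. They found that the phase diagram depends on whether the oil percolates. Their paths are directed and must cross blocks between opposite corners, so that the polymer meets each pair of blocks only once. They asked what happens without the corner restriction, and whether the phases can be seen in the path itself. Den Hollander and P\'etr\'elis refined the analysis \cite{dHP1,dHP2} and later removed the corner restriction for directed paths \cite{dHP3,dHP4}. The resulting phase diagram is conditional on a strict concavity assumption and on three hypotheses about block frequencies.

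These directed models are substitutes for the \emph{undirected self-avoiding walk} in the emulsion, which to our knowledge has not been analysed. It presents three difficulties. It has no Markov structure. It can use the same stretch of interface many times, and the different passages interact. Finally, it can idle in the oil at no exponential cost while waiting for a favourable string of monomers. In this paper we find its free energy, its phase diagram and the corresponding path behaviour, without unproved hypotheses.

The remainder of Section 1 states the results. Section 2 collects estimates on self-avoiding paths and on percolation. Section 3 proves the formula for the free energy, and Section 4 derives the phase diagram.

\subsection{The model}

The monomer types $\omega=(\omega_i)_{i\in\N}$ are i.i.d.\ and uniform on $\{A,B\}$. The block labels $\Omega=(\Omega(x))_{x\in\Z^2}$ are i.i.d., independent of $\omega$, and equal to $A$ (oil) with probability $p\in(0,1)$ and to $B$ (water) otherwise. Every site $z$ in the block $xL+\{1,\dots,L\}^2$ gets the label $\Omega^L_z=\Omega(x)$.

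A \emph{strand} $\pi$ is a finite sequence of distinct sites of $\Z^2$ in which consecutive sites are neighbours. Its length $|\pi|$ is its number of sites. Let $\cW_n$ be the set of \emph{all} strands of length $n$ that start at $(1,1)$, and let $\mu=e^\kappa=\lim_n|\cW_n|^{1/n}$. For $\alpha,\beta\in\R$ put
\begin{equation}
H(\pi)=-\sum_{i=1}^{|\pi|}\Big(\alpha1\{\omega_i=\Omega^L_{\pi_i}=A\}+\beta1\{\omega_i=\Omega^L_{\pi_i}=B\}\Big),
\qquad Z^{\omega,\Omega}_{n,L}=\sum_{\pi\in\cW_n}e^{-H(\pi)}.
\end{equation}
The path measure $P_n^{\omega,\Omega}$ gives probability $e^{-H(\pi)}/Z^{\omega,\Omega}_{n,L}$ to $\pi$. As in \cite{dHW}, we take $L=L_n$ with
\begin{equation}\label{Ln}
L_n\to\infty,\qquad L_n/n\to0.
\end{equation}
In the \emph{flat model}, the sites with second coordinate $\ge1$ are oil and the others are water. Quantities in this model carry the index $\cI$.

The free energies in pure oil and pure water are
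\[
f_A=\kappa+\tfrac12\alpha,\qquad f_B=\kappa+\tfrac12\beta .
\]
Exchanging $A$ and $B$ everywhere maps $(\alpha,\beta,p)$ to $(\beta,\alpha,1-p)$, so we assume $\alpha\ge\beta$ throughout. Exchanging only the monomer types maps $(\alpha,\beta)$ to $(-\beta,-\alpha)$, up to a term independent of the path. It therefore suffices to describe the phases in $\CONE=\{\alpha\ge|\beta|\}$. We will use the identity
\begin{equation}\label{xi}
-H(\pi)=\alpha\sum_{i=1}^{|\pi|}1\{\omega_i=A\}+\sum_{i:\ \pi_i\text{ in water}}\xi_i,
\qquad \xi_i=\beta1\{\omega_i=B\}-\alpha1\{\omega_i=A\}.
\end{equation}

\subsection{Free energy}

The variational formula charges a price $s>f_A$ per monomer. It has three ingredients.

The first is the \emph{cost of travel in the bulk}. For $\sigma>0$ let $g_\sigma(v)=\sum_{\pi:0\to v}e^{-(\kappa+\sigma)|\pi|}$. By \cite[Theorem 4.1.18]{MS} there is a norm $\tau_\sigma$ on $\R^2$ such that
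\begin{equation}\label{norm}
g_\sigma(v)\le C_\sigma e^{-\tau_\sigma(v)},\qquad \log g_\sigma(v)=-\tau_\sigma(v)+o(|v|)\quad\text{as }|v|\to\infty.
\end{equation}

The second is the \emph{gain along an interface}. A \emph{family} is a finite set $\cS$ of $k$-tuples of strands in which the $i$-th strand always has the same length $m_i$. Give each of the $k$ strands its own independent monomer sequence, and define
\begin{equation}
\Phi_s(\cS)=\E_\omega\log\sum_{(\pi^1,\dots,\pi^k)\in\cS}e^{-H(\pi^1)-\dots-H(\pi^k)}-s\,(m_1+\dots+m_k),
\end{equation}
with $\Phi_s(\emptyset)=-\infty$. For $j\in\{1,2\}$, $w\in\N$ and $\mathbf m\in\N^j$, let $\cC_j(w,\mathbf m)$ be the family of $j$-tuples of disjoint strands in $[1,w]\times\Z$ whose $i$-th member has length $m_i$ and runs from $(1,i)$ to $(w,i)$. In the flat model, put
\begin{equation}\label{Gdef}
G_j(s)=\sup_{w,\mathbf m}\frac1w\,\Phi_s\big(\cC_j(w,\mathbf m)\big),\qquad s\ge f_A.
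\end{equation}
These numbers are finite for $s>f_A$ (Lemma \ref{l:G}).

The third is the \emph{coarse-grained path}. Give the unit square $x+[0,1]^2$ the label $\Omega(x)$. The $AB$-interface is the union of the sides that separate different labels. A \emph{curve} $\gamma$ is a polygonal path in $\R^2$ with finitely many segments. It may cross and retrace itself, and $|\gamma|$ is its length. For a point $z$ of its trace, let $j(z)=1$ if $z$ is covered an odd number of times and $j(z)=2$ otherwise, and let $t(z)$ be the unit tangent. The \emph{gain} of $\gamma$ is
\begin{equation}\label{Wdef}
W_s(\gamma)=\int_{\text{interface}}G_{j(z)}(s)\,dz-\int_{\text{oil}}j(z)\,\tau_{s-f_A}(t(z))\,dz-\int_{\text{water}}j(z)\,\tau_{s-f_B}(t(z))\,dz .
\end{equation}
The integrals are with respect to length on the trace, and the last two exclude the interface. Put
\begin{equation}
W_s^*(m)=\sup\{W_s(\gamma):\ \gamma\text{ starts at }0,\ |\gamma|\le m\},\qquad
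\Gamma(s)=\limsup_{m\to\infty}\frac{W^*_s(m)}m\ge0 .
\end{equation}
Prepending a unit segment changes the gain by a bounded amount. Hence $\Gamma(s)$ is invariant under shifts of $\Omega$, and so it is a.s.\ constant.

\begin{theorem}\label{t:fe}
(i) The limit $f=f(\alpha,\beta;p)=\lim_n\frac1n\log Z^{\omega,\Omega}_{n,L_n}$ exists a.s.\ and in mean, does not depend on the sequence in \eqref{Ln}, and is given by
\begin{equation}\label{var}
f=\inf\{s>f_A:\ \Gamma(s)=0\}.
\end{equation}
(ii) The flat model has free energy $f^\cI=\inf\{s>f_A:\ G_1(s)\le0\}$, and $f_A\le f\le f^\cI$.\\
(iii) $f$ is convex in $(\alpha,\beta)$ and continuous in $p$.
\end{theorem}

Thus, however often the polymer returns to a stretch of interface, only the parity of the number of passages enters the formula. Define the \emph{delocalized} and the \emph{localized} phase by
\[
\cD=\{(\alpha,\beta)\in\CONE:\ f=f_A\},\qquad \cL=\{(\alpha,\beta)\in\CONE:\ f>f_A\}.
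\]

\begin{theorem}\label{t:curve}
For every $p$ there is a continuous, concave and non-decreasing function $\alpha\mapsto\beta_c(\alpha;p)$ on $[0,\infty)$ such that $\cD=\{-\alpha\le\beta\le\beta_c(\alpha;p)\}$ and
\[
\log(2-e^{-\alpha})\le\beta_c(\alpha;p)<\alpha\qquad\text{for all }\alpha>0 .
\]
The same holds for the flat model, whose critical curve satisfies $\beta_c^\cI\le8\kappa$.
\end{theorem}

\subsection{Supercritical case $p\ge p_c$}

Let $p_c\approx0.407$ be the threshold for site percolation on $\Z^2$ when diagonal neighbours count as adjacent. The usual site percolation threshold is $1-p_c$ \cite{R}, and $p_c<\frac12$ \cite{Hi}.

\begin{theorem}\label{t:sup}
Let $p\ge p_c$. Then $\beta_c(\cdot\,;p)=\beta_c^\cI$. Moreover:\\
(i) If $p\le1-p_c$, then $f=f^\cI$.\\
(ii) If $p>1-p_c$, then there is a $c=c(p)>0$ such that, throughout $\cL$,
\[
c\,\min\{1,(f^\cI-f_A)^3\}\ \le\ f-f_A\ <\ f^\cI-f_A .
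\]
\end{theorem}

In particular, the excess free energy vanishes faster than every power at the critical curve if and only if it does so in the flat model.

\subsection{Subcritical case $p<p_c$}

\begin{theorem}\label{t:sub}
Let $p<p_c$.\\
(i) $f<f^\cI$ whenever $f^\cI>f_A$.\\
(ii) $\beta_c(\alpha;p)>\beta_c^\cI(\alpha)$ for all $\alpha>0$.\\
(iii) $\beta_c(\alpha;p)\to\infty$ as $\alpha\to\infty$.\\
(iv) For all $\alpha>0$, $\lim_{p\uparrow p_c}\beta_c(\alpha;p)=\beta_c^\cI(\alpha)$ and $\lim_{p\downarrow0}\beta_c(\alpha;p)=\alpha$.
\end{theorem}

The dichotomy found in \cite{dHW} therefore survives: the critical curve depends on $p$ only below the percolation threshold. Three other features do not. In \cite{dHW} the critical curves follow the diagonal up to some $\alpha^*>0$, the boundary of $\cD$ for subcritical $p$ lies on or below the supercritical curve, and the phase diagram jumps at the threshold. Here the curves leave the diagonal at the origin, the subcritical curve lies above the supercritical one, and there is no jump.

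\subsection{Path behaviour}

\begin{theorem}\label{t:path}
Let $\eta>0$. There are $c,R>0$ such that, for a.e.\ $\omega,\Omega$, each of the following holds outside a set of paths whose $P_n^{\omega,\Omega}$-probability is exponentially small in $n$.\\
(i) If $-\alpha\le\beta<\beta_c(\alpha;p)$, then at most $\eta n$ monomers lie in water.\\
(ii) In $\cL$, the path crosses the $AB$-interface at least $cn$ times.\\
(iii) In $\cL$, if $p\in[p_c,1-p_c]$, then at most $\eta n$ monomers are further than $R$ from the $AB$-interface.\\
(iv) In $\cL$, if $p\notin[p_c,1-p_c]$, then at least $cn$ monomers are further than $L_n/4$ from the $AB$-interface.
\end{theorem}

So localization is \emph{full} for $p\in[p_c,1-p_c]$ and \emph{partial} for all other $p$.

\subsection{Heuristic explanation of the phase diagram}

$\bullet$ $p\ge p_c$: An undirected walk can move through the oil as slowly as it likes, so the cost $\tau_{s-f_A}$ vanishes as $s\downarrow f_A$. When the oil percolates, any positive gain along the interfaces is therefore worth collecting. When both liquids percolate, so does the interface, and the polymer never has to leave it.

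\medskip\noindent
$\bullet$ $p<p_c$: A delocalized polymer coils up in the oil droplets and changes droplet so rarely that the water costs nothing per monomer. A localized polymer uses up interface at a positive rate and must keep crossing water to find more. It can afford this only if $G_1(f_A)$ is large enough. It is not obvious that $G_1(f_A)$ is finite, because the polymer might wait in the oil for rare hydrophilic stretches, as in \cite{BG}, and obtain an unbounded gain from a short piece of interface. We will see that planarity prevents this: the waiting loops obstruct each other.

\subsection{Open problems}

\begin{itemize}
\item[1.] We do not determine the order of the transition for $p<p_c$. The conjectured behaviour $\tau_\sigma\approx\sigma^{3/4}$ suggests that $f-f_A$ vanishes with exponent $\frac43$.
\item[2.] Is there a further transition in $\cL$, at which $G_2(f)$ becomes positive and dead ends of the interface become worth exploring?
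\item[3.] What is the phase diagram in three dimensions, where the polymer may also bind to the edges of the blocks? What is it for droplets of other shapes?
\end{itemize}

\section{Preparations}

Section \ref{s:ent} treats path entropies, and Section \ref{s:fam} treats free energies near an interface. Section \ref{s:crowd} proves the crowding estimate, which is needed only for Theorem \ref{t:sub}. Section \ref{s:curves} deals with curves. The constants $c,C>0$ may change from line to line, and may depend on $\alpha,\beta,s$ where these are present.

\subsection{Path entropies}\label{s:ent}

The first lemma uses Hutchcroft's observation \cite{Hu} that the entropy lost in unfolding a walk is governed by its span.

\begin{lemma}\label{l:arch}
For every $m\in\N$ there are an integer $u_m\in[\sqrt m,2m]$ and a set $\cA_m$ of strands of length $2m$, running from $(1,1)$ to $(u_m,1)$ inside $[1,u_m]\times[1,m]$, such that $|\cA_m|\ge\mu^{2m}e^{-C\sqrt{u_m}}$. Moreover, $u_m=o(m)$.
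\end{lemma}

We call the elements of $\cA_m$, and their images under lattice symmetries, \emph{arches}.

\begin{proof}
The Hammersley--Welsh unfolding (\cite{HW}, \cite[Section 3.1]{MS}) turns a strand into one of the same length whose first coordinate is minimal at the start and maximal at the end. It does not change the second coordinate. An image with horizontal span $a$ has at most $e^{C\sqrt a}$ preimages, since a preimage is specified by two integer partitions with sum at most $a$.

Unfold in both directions. Since $|\cW_m|\ge\mu^{m-1}$, there are $a,b<m$ such that at least $\mu^{m-1}m^{-2}e^{-C\sqrt a-C\sqrt b}$ strands of length $m$ run from $(0,0)$ to $(a,b)$ inside $[0,a]\times[0,b]$. By symmetry we may take $a\ge b$, and then $(a+1)^2\ge m$. Follow one such strand by a horizontal step and the mirror image of another. After translation this gives $\cA_m$, with $u_m=2a+2$.

Duminil-Copin and Hammond \cite[Theorem 1.1]{DCH} proved that, for every $v>0$, the proportion of strands in $\cW_n$ that reach distance $vn$ is exponentially small in $n$. Since $|\cA_m|\ge\mu^{2m}e^{-o(m)}$, it follows that $u_m=o(m)$.
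\end{proof}

\begin{lemma}\label{l:bulk}
(i) $\tau_\sigma(v)\ge\sigma|v|$ for all $\sigma>0$, and $\tau_\sigma(v)\le C\sigma^{1/3}|v|$ for $\sigma\le1$.\\
(ii) Let $\sigma,\eps>0$ and $v\ne0$. There is an $R$ such that, for all large $N$, there is a set of strands with common length and common end sites that has the following properties. The strands stay within distance $R$ of the segment $[0,Nv]$, and their ends are within distance $R$ of its ends. One of the two coordinates is minimal at one end and maximal at the other. Finally, $\sum_\pi e^{-(\kappa+\sigma)|\pi|}\ge e^{-N(\tau_\sigma(v)+\eps)}$.
\end{lemma}

\begin{proof}
(i) A strand from $0$ to $v$ has length at least $|v|$, so $\tau_\sigma(v)\ge\tau_{\sigma'}(v)+(\sigma-\sigma')|v|$ for $0<\sigma'<\sigma$. This gives the lower bound. Placing arches side by side gives
\[
\tau_\sigma((1,0))\le(2\sigma m+C\sqrt{u_m})/u_m\le2\sigma m^{1/2}+Cm^{-1/4}.
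\]
Take $m=\lceil\sigma^{-4/3}\rceil$, and use symmetry and the triangle inequality.

(ii) Strands from $x$ to $y$ and from $y$ to $z$ yield a strand from $x$ to $z$ inside their union: follow the first until it meets the second, and continue along the second. Given the outcome, the discarded parts have total weight at most $C\sum_ug_\sigma(u)^2<\infty$. Joining therefore loses a bounded factor.

Choose lattice points nearest to $0,N_0v,2N_0v,\dots$ along the segment. By \eqref{norm}, for large $N_0$ a finite set of strands between two consecutive points has weight at least $e^{-N_0(\tau_\sigma(v)+\eps/3)}$. Join these sets successively, with $N_0$ so large that each joining loses at most $e^{\eps N_0/3}$. The resulting strands stay at a bounded distance from the segment. Keep only the part between a minimum and a maximum of a coordinate in which $v$ is non-zero. This loses a bounded factor, since $\sum_ug_\sigma(u)<\infty$. Fixing the ends and the length loses a factor $O(N)$.
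\end{proof}

\subsection{Free energies near an interface}\label{s:fam}

The functional $\Phi_s$ is monotone under inclusion and additive over products of families. Because the monomers are i.i.d., it does not change when strands are reversed, cut at fixed indices or joined in a fixed manner. Adding $\ell$ fixed sites to every element of a family changes it by at most $C\ell$.

Changing one monomer changes the logarithm in the definition of $\Phi_s$ by at most $|\alpha|+|\beta|$. By the bounded differences inequality, for a family of total length $m$ this logarithm $X$ satisfies
\begin{equation}\label{conc}
\E_\omega e^{t(X-\E_\omega X)}\le e^{Cmt^2},\qquad t\in\R.
\end{equation}

\begin{lemma}\label{l:crude}
Let $\cS$ be a family of $k$-tuples of total length $m$, in any arrangement of oil and water.\\
(i) If $\cS=\cS_1\cup\dots\cup\cS_K$, then $\Phi_s(\cS)\le\max_i\Phi_s(\cS_i)+\log K+C\sqrt{m\log K}$.\\
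(ii) Let $s>f_A$. If the strands have fixed first sites, and every element of $\cS$ has at most $q$ steps between oil and water, then $\Phi_s(\cS)\le C(k+q)-\frac12(s-f_A)m$.
\end{lemma}

\begin{proof}
(i) By \eqref{conc}, the expected maximum of the $K$ centred logarithms is at most $C\sqrt{m\log K}$.

(ii) Fix $\delta>0$ and classify the elements by the indices of the steps between oil and water. The number $K$ of classes satisfies $\log K\le\delta^2m+C_\delta q$, so that $\sqrt{m\log K}\le2\delta m+C'_\delta q$. Within a class, $-H$ does not depend on the element and has mean at most $\frac12\alpha m$. A class has at most $C_\delta^ke^{(\kappa+\delta)m}$ elements. Apply (i) and take $\delta$ small.
\end{proof}

Placing $k$ copies of $\cC_j(w,\mathbf m)$ side by side shows that
\begin{equation}\label{superadd}
\Phi_s(\cC_j(kw,k\mathbf m))\ge k\,\Phi_s(\cC_j(w,\mathbf m)).
\end{equation}

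\begin{lemma}\label{l:G}
On $(f_A,\infty)$ the functions $G_1,G_2$ are finite and continuous, and satisfy $G_2\le2G_1$ and $G_j(s+t)\le G_j(s)-t$ for $t\ge0$. Moreover, $G_1(f_A)=\sup_{s>f_A}G_1(s)$.
\end{lemma}

\begin{proof}
Elements of $\cC_j(w,\mathbf m)$ have at most $w$ steps across the interface, so Lemma \ref{l:crude}(ii) gives finiteness. Each $G_j$ is a supremum of affine functions of $s$ with slope at most $-1$. This gives all remaining claims except $G_2\le2G_1$. For that, drop the mutual avoidance of the two strands, and bring the ends of the second strand to height $1$ with one extra column on each side. We obtain $\Phi_s(\cC_2(w,\mathbf m))\le2wG_1(s)+C$. The constant $C$ is removed by \eqref{superadd}.
\end{proof}

The next lemma is the reason why only the parity enters \eqref{Wdef}.

\begin{lemma}\label{l:cell}
Let $s>f_A$ and $w,h\ge2$. In the flat model, let $\cS$ be a family of $k$-tuples of disjoint strands in $[1,w]\times[1-h,h]$, whose $2k$ end sites are fixed, are distinct, and lie in the columns $1$ and $w$. Suppose that $k'\ge1$ of the strands have one end in each of these columns. Let $j\in\{1,2\}$ have the parity of $k'$. Then $\Phi_s(\cS)\le wG_j(s)+Ckh$.
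\end{lemma}

\begin{proof}
Call the $k'$ strands \emph{traversing}. Two consecutive ends on the same side can be joined by adding a column: connect them by a vertical segment in the new column, and prolong every other end on that side by one site. This adds at most $2h$ sites.

If some strand has both ends on one side, then by planarity there is such a strand whose ends are consecutive. There is another end on that side, because $k'\ge1$. Join one end of the strand to the adjacent end of a different strand. This lowers the number of strands by one and preserves the number of traversing strands. Repeat until all strands are traversing. If three or more remain, join two consecutive ones on the right, and absorb the resulting strand on the left as before.

After fewer than $k$ operations, $j$ traversing strands remain. Two more columns on each side bring their ends to the heights $1,\dots,j$. The added sites are the same for all elements of $\cS$. We have thus injected $\cS$ into a translate of some $\cC_j(w',\mathbf m)$ with $w\le w'\le w+k+4$, by adding at most $2h(k+4)$ fixed sites.
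\end{proof}

\subsection{Crowding of excursions}\label{s:crowd}

In this section the \emph{weight} of a strand is $\mu^{-|\pi|}$. A \emph{bridge of height $D$} is a strand in the rows $1,\dots,D$ that starts in row $1$ and ends in row $D$. The bridges of height $D$ with a given first site have total weight at most $1$, since otherwise stacking them would contradict $|\cW_n|^{1/n}\to\mu$.

We first show that it is costly for a bridge to pass near an obstacle many times without touching it. The use of local modifications follows Kesten \cite{K} and Hammersley, Torrie and Whittington \cite{HTW}, and the way they are attached is a variant of the joining procedure of Madras \cite{M}. It is essential here that ``near'' may mean a distance much larger than $\log D$.

\begin{lemma}\label{l:rep}
For every $\theta>0$ there is a $C$ such that the following holds for all $D\ge3$ and $O\subset\Z^2$. Put $r=(\log D)^{1.1}$. Consider the bridges of height $D$, with a given first site, that have distance at least $10$ from $O$, and for which at least $\frac14\sqrt D$ of the rows $1,\dots,D$ contain a point of $O$ within distance $r$ of the bridge. Their total weight is at most $CD^{-\theta}$.
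\end{lemma}

\begin{proof}
We may assume that $D$ is large. For each such bridge $\pi$, select $\lceil D^{1/3}\rceil$ points of $O$ within distance $r$ of $\pi$, in rows that are more than $10r$ away from each other and from the rows $1$ and $D$. At each selected point we construct a set of \emph{fingers}, which are detours of $\pi$ through that point.

\medskip\noindent
\emph{Step 1: a straight finger.} Put the selected point at the origin. Choose a step of $\pi$ whose midpoint $z$ is closest to the origin, so that $9\le|z|\le r+1$. After a lattice symmetry, this step joins $(x,y)$ and $(x,y+1)$ with $x,y\ge0$. Every site of $\pi$ near the origin lies on two steps of $\pi$, and no step has a midpoint of norm less than $|z|$. Hence the second step at $(x,y)$ either goes down, with $y=0$, or goes right, with $y\le x$. In both cases $y\le x$, and so $x\ge6$.

Comparing midpoints in the same way shows that the following sites are not on $\pi$: the sites $(x',y')$ with $-1\le x'\le x-1$ and $0\le y'\le y$, the sites $(x',y+1)$ with $-1\le x'\le x-2$, and all sites of norm less than $|z|-1$. For the second group we use that
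\[
(x-\tfrac32)^2+(y+1)^2-|z|^2=y-3x+3<0 .
\]
If $(x-1,y+1)$ is on $\pi$, then its steps must go up and right, so it is adjacent on $\pi$ to $(x,y+1)$.

Start at $(x,y)$, go left to $(0,y)$, down to the origin, left to $(-1,0)$, up to $(-1,y+1)$, and right until $\pi$ is met. This finger can replace the one or two steps of $\pi$ between its ends.

\medskip\noindent
\emph{Step 2: restoring entropy.} Let $m=\lceil\sqrt r\,\rceil$. Replace the four long sides of the finger by rows of arches from $\cA_m$ that point away from the finger, leaving straight pieces of length between $C_0m$ and $(C_0+2)m$ at both ends of each side. Sides that are too short for this remain straight.

For $0\le t\le x$, the point $(x-t,y)$ has norm at most $|z|-t/4$. The points $(0,y')$ with $0\le y'\le y$ have norm at most $|z|-y/4$. So for large $C_0$ the arches avoid $\pi$ and each other. By Lemma \ref{l:arch}, the arches cost a factor at most $\exp(Cm^{-1/4})$ per unit length of a side. Hence the fingers so obtained have total weight at least
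\[
\exp(-Cm-Crm^{-1/4})\ge\exp(-Cr^{7/8}).
\]
They all stay within distance $2r$ of the selected point.

\medskip\noindent
\emph{Step 3: counting.} Fix $J\in\N$. Choose $J$ of the selected points and insert a finger at each. The outcome $\pi'$ is a bridge of height $D$ with the same first site. The set $\pi'\cap O$ consists of exactly $J$ clusters, of diameter at most $4r$ and at mutual distance more than $6r$. Given $\pi'$, we recover $\pi$ and all choices by naming, for each cluster, the selected point, the two ends of the finger and the deleted site, if there is one. There are at most $(Cr^6)^J$ possibilities. Thus the total weight $S$ in the statement satisfies
\[
S\,\binom{\lceil D^{1/3}\rceil}{J}\exp(-CJr^{7/8})\le(Cr^6)^J .
\]
Since $r^{7/8}=o(\log D)$, we get $S\le D^{-J/3+o(1)}$. Take $J>3\theta$.
\end{proof}

Deleting the steps across the flat interface splits $\pi\in\cC_1(w,n)$ into at most $w+1$ \emph{excursions}. Let $\ell_1,\ell_2,\dots$ be their lengths.

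\begin{proposition}\label{p:crowd}
For every $\theta>0$ there is a $C$ such that, for all $w,n\in\N$,
\[
\sum_{\pi\in\cC_1(w,n)}\mu^{-n}\prod_i\ell_i^\theta\le C^wn^C .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to bridges.} The strand is determined by its sets of directed excursions above and below the interface. By symmetry it suffices to bound the corresponding sum over sets of disjoint strands in $[1,w]\times[1,n]$ that start and end in row $1$. Let $D_i$ be their heights. Since they are disjoint,
\[
\sum_i\log\frac{\ell_i}{D_i^2}\le\sum_i\frac{\ell_i}{D_i^2}\le w\sum_{y\ge1}y^{-2}.
\]
So we may replace $\ell_i^\theta$ by $D_i^{2\theta}$. Up to its first visit to its top row, an excursion is a bridge. The rest of it is a reflected bridge of the same height, whose weight sums to at most $\mu$.

There are at most $2^w$ choices for the first sites, and $\sum_DD^{-2}<\infty$. Put $\theta'=2\theta+2$. It remains to show that the systems of disjoint bridges $\pi^1,\dots,\pi^k$ in $[1,w]\times[1,n]$, with given first sites and given heights $D_1\ge\dots\ge D_k$, have total weight at most
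\begin{equation}\label{goal}
C^wn^C\prod_iD_i^{-\theta'}.
\end{equation}

\noindent
\emph{Step 2: obstacles.} Stop each of $\pi^1,\dots,\pi^{i-1}$ at its first visit to row $D_i$. Together with $\pi^i$, these are disjoint vertical crossings of $[1,w]\times[1,D_i]$, ordered from left to right by their first sites. Discard the $20$ nearest to $\pi^i$ on each side (or all of them, if there are fewer), and let $O_i$ be the union of the remaining stopped bridges. The set $O_i$ is determined by $\pi^1,\dots,\pi^{i-1}$. By planarity, a lattice path in the rectangle from $\pi^i$ to $O_i$ meets $20$ other crossings. Hence $\pi^i$ has distance at least $10$ from $O_i$.

\medskip\noindent
\emph{Step 3: most bridges are close to their obstacles.} Say that $\pi^i$ has class $a\in\{0,1,\dots\}$ if $2^a\le\log D_i<2^{a+1}$, and put $r_a=2^{1.1a}$. Call a row $y\le\exp(2^a)$ \emph{tight} for $\pi^i$ if it contains a point of $O_i$ within distance $r_a$ of $\pi^i$. Call $\pi^i$ \emph{free} if fewer than half of these rows are tight, or if $D_i\le2$. A bridge that is not free satisfies the conditions of Lemma \ref{l:rep} with $O=O_i$.

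Fix $a$ and a row $y\le\exp(2^a)$. For each bridge of class $a$, mark its first site in this row. Divide the row into at most $w/r_a+1$ intervals of at most $\lceil r_a\rceil$ sites. If $41$ earlier bridges have their marks in the same interval as $\pi^i$, then one of these marks belongs to $O_i$, and the row is tight for $\pi^i$. So the row fails to be tight for at most $41(w/r_a+1)$ bridges of class $a$. Averaging over the rows, we see that at most $82(w/r_a+1)$ bridges of class $a$ are free. Consequently,
\begin{equation}\label{free}
\sum_{i\text{ free}}\log D_i\le w\log2+\sum_{a:\,2^a\le\log n}82\,(w2^{-1.1a}+1)\,2^{a+1}\le C(w+\log n).
\end{equation}

Fix the set of free indices, for which there are at most $2^w$ choices. Sum over $\pi^k,\dots,\pi^1$, in this order. A free bridge contributes at most $1$, and any other bridge contributes at most $CD_i^{-\theta'}$ by Lemma \ref{l:rep}. Together with \eqref{free}, this gives \eqref{goal}.
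\end{proof}

\begin{proposition}\label{p:finite}
If $\alpha>\beta$, then $G_1(f_A)<\infty$.
\end{proposition}

\begin{proof}
We use a fractional moment, as Toninelli \cite{T} did for directed models. Since $\E\xi_1<0$, there is a $t\in(0,1]$ with $\E e^{t\xi_1}\le1$. Let $N(\boldsymbol\ell)$ be the number of strands in $\cC_1(w,n)$ whose successive excursions have lengths $\boldsymbol\ell=(\ell_i)$. These strands all have the same energy. By \eqref{xi}, Jensen's inequality and $(\sum x_i)^t\le\sum x_i^t$,
\[
\Phi_{f_A}(\cC_1(w,n))\le\frac1t\log\sum_{\boldsymbol\ell}\big(\mu^{-n}N(\boldsymbol\ell)\big)^t .
\]
By Proposition \ref{p:crowd} with $\theta=2/t$, the summand is at most $C^wn^C\prod_i\ell_i^{-2}$. As $\boldsymbol\ell$ has at most $w+1$ entries, the right-hand side is at most $C(w+\log n)$. The term $\log n$ is removed by \eqref{superadd}.
\end{proof}

\subsection{Coarse-grained curves}\label{s:curves}

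In this section blocks are closed unit squares and $s>f_A$ is fixed. By Euler's theorem, every curve can be \emph{reduced}: there is a curve with the same endpoints, trace and gain, and no greater length, that covers all but finitely many points $z$ of the trace exactly $j(z)$ times. Appending a piece of length $\ell$ to a curve changes its gain by at most $C\ell$.

\begin{lemma}\label{l:repair}
Let $\gamma$ have its endpoints in $\Z^2$, and let $\Omega'$ differ from $\Omega$ in $k$ of the blocks that $\gamma$ meets. Then there is a curve with the same endpoints and length at most $|\gamma|+8k$, whose gain in $\Omega'$ is at least the gain of $\gamma$ in $\Omega$ minus $Ck$. It lies in every union of blocks that contains $\gamma$.
\end{lemma}

\begin{proof}
Replace each passage through the interior of a changed block by an arc of its boundary, and reduce. The deleted passages had negative gain. All other changes occur on the boundaries of the $k$ blocks.
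\end{proof}

We will use the following Peierls estimate. Mark the sites of $\Z^2$ at random, with a fixed finite range of dependence.
\begin{itemize}
\item[(P)] For every $\eps>0$, if the probability of a mark is small enough, then a.s., for all large $m$, every connected set of at most $m$ sites containing the origin has at most $\eps m$ marks.
\end{itemize}
Indeed, there are at most $C^m$ choices for the set and a subset of it. If each mark has probability at most $q$, then $\eps m$ given sites are all marked with probability at most $q^{c\eps m}$.

\begin{lemma}\label{l:gap}
Suppose that one of the liquids has density less than $p_c$, and let $\cK$ be the closed $\frac13$-neighbourhood of its blocks. There is a $c_0=c_0(p)>0$ such that a.s., for all large $m$, the trace of every curve from $0$ that meets $m$ blocks has length at least $c_0m$ outside $\cK$.
\end{lemma}

\begin{proof}
The components of $\cK$ correspond to subcritical clusters, so their diameters have exponential tails \cite{AB}. Distinct components are at distance at least $\frac13$. Tile the plane with squares of side $K$. Mark a tile if the concentric square of side $3K$ meets a component of diameter at least $K/2$. For large $K$, (P) shows that a curve meeting $m'$ tiles, with $m'$ large, meets at least $m'/2$ unmarked ones.

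For each of these, the curve contains an arc of diameter at least $K$ inside the concentric square. The trace of this arc has length at least $\frac13$ outside $\cK$. The concentric squares have bounded overlap, and $m\le CK^2m'$.
\end{proof}

\section{Free energy of the polymer}

Write $L=L_n$. By \eqref{conc} and the Borel--Cantelli lemma, it suffices to find the asymptotics of $\E_\omega\log Z^{\omega,\Omega}_{n,L}=sn+\Phi_s(\cW_n)$ for a.e.\ $\Omega$. Section \ref{s:up} passes from strands to curves, and Section \ref{s:low} passes from curves to strands.

\subsection{Upper bound}\label{s:up}

\begin{proposition}\label{p:up}
Let $s>f_A$. Then $\Phi_s(\cW_n)\le L\,W_s^*(3n/L)+o(n)$, uniformly in $\Omega$.
\end{proposition}

\begin{proof}
Let $\eps$ be a small negative power of $2$, and put $J=\eps^{-2}$. The constants $C$ below do not depend on $\eps$, and $n$ is large.

\medskip\noindent
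\emph{Step 1: regions.} Take $w\in\{2^{J+1},\dots,2^{2J}\}$, an integer $h\in[\eps w,2\eps w)$, and $r\in\{0,\dots,w-1\}$. The blocks are separated by the horizontal and vertical lines with coordinate in $\frac12+L\Z$. Call the lines at distance $h$ from these the \emph{margins}, and call the lines with coordinate in $\frac12+r+w\Z$ the \emph{grid lines}.

The margins cut the plane into large \emph{inner squares}, small squares around the corners of the blocks, and bands of width $2h$ along the sides of the blocks. The grid lines perpendicular to a band cut it into \emph{cells} of size $w\times2h$ and at most two shorter rectangles at its ends. These rectangles and the small squares are the \emph{corner regions}. A cell on the $AB$-interface is an \emph{$AB$-cell}.

Cut $\pi\in\cW_n$ into \emph{pieces} by deleting the steps between different regions. A visited cell is \emph{good} if it contains no endpoint of $\pi$, its long sides are not crossed, and some piece in it joins its two short sides. The other visited cells are \emph{bad}. Since corners are a distance $L$ apart, $\pi$ visits at most $Cn/L$ corner regions. They contain at most $Cw^2n/L=o(n)$ sites.

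\medskip\noindent
\emph{Step 2: choice of scales.} We claim that for every $\pi$ we can choose $(w,h,r)$ such that
\begin{equation}\label{few}
\#\{\text{pieces}\}\le7n/w,\qquad \#\{\text{bad cells}\}\le C(\eps n/w+n/L).
\end{equation}
Let $N_{\rm mar}$ and $N_{\rm grid}$ count the steps of $\pi$ across margins and across grid lines. List the vertical grid lines in the order in which $\pi$ crosses them, deleting immediate repetitions, and do the same for the horizontal ones. A \emph{reversal} is a triple of consecutive entries of the form $l',l,l'$. Let $N(w,r)$ be the number of pairs of consecutive entries in the two lists, and let $N_{\rm rev}(w,r)$ be the number of reversals.

When only every second line is retained, each pair of consecutive entries comes from a triple that is not a reversal. Hence
\[
N(2w,r)+N(2w,r+w)\le N(w,r)-N_{\rm rev}(w,r).
\]
Denoting averages over $r$ by a bar, we get $w\bar N_{\rm rev}(w)\le w\bar N(w)-2w\bar N(2w)$. Summing over the powers of $2$ gives $\sum_ww\bar N_{\rm rev}(w)\le\bar N(1)\le n$.

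Now choose $w$ uniformly, and then $h$ and $r$ uniformly. The mean of $wN_{\rm rev}$ is at most $n/J\le\eps n$. Each step crosses a margin for at most one value of $h$, so the mean of $wN_{\rm mar}$ is at most $n/(\eps J)=\eps n$. The mean of $wN_{\rm grid}$ is at most $n$. Hence some choice satisfies
\[
N_{\rm mar}+N_{\rm rev}\le3\eps n/w,\qquad N_{\rm grid}\le3n/w .
\]
This gives the first bound in \eqref{few}.

At most $N_{\rm mar}+2$ cells contain an endpoint or have a long side that is crossed. Set aside these cells, their neighbours in the band, and the cells adjacent to visited corner regions. Let $Q$ be any other bad cell. The strand enters $Q$ from a neighbouring cell $Q'$, and every piece in $Q$ that enters from $Q'$ returns to $Q'$. The maximal stay in $Q\cup Q'$ containing such a piece therefore begins and ends at the far side of $Q'$. This produces a reversal, which determines $Q$. The second bound in \eqref{few} follows.

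\medskip\noindent
\emph{Step 3: skeletons.} The \emph{skeleton} of $\pi$ consists of $(w,h,r)$ and the lengths and end sites of its successive pieces. There are at most $7n2^{-J}$ pieces, and a piece of length $\ell$ has at most $(2\ell+1)^2$ possible displacements. So for small $\eps$ there are at most $e^{\eps^2n}$ skeletons. By Lemma \ref{l:crude}(i), at the price of an error $C\eps n$ we may restrict to the family $\cS$ of strands with one given skeleton.

Keep the mutual avoidance of pieces only within each $AB$-cell. Call the pieces in inner squares and in the other cells \emph{bulk pieces}. Each of them lies in a single liquid. By Lemma \ref{l:cell}, a good $AB$-cell $Q$ with $k$ pieces contributes at most $wG_{j(Q)}(s)+Ckh$, where $j(Q)\in\{1,2\}$ has the parity of its number of traversing pieces. By Lemma \ref{l:crude}(ii), a bad $AB$-cell with $k$ pieces contributes at most $C(k+w)$. The corner regions contribute $o(n)$. Using \eqref{few} and $h<2\eps w$, we obtain
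\begin{equation}\label{skel}
\Phi_s(\cS)\le\sum_{\text{good $AB$-cells }Q}wG_{j(Q)}(s)+\sum_{\text{bulk pieces }b}\Phi_s(\cS_b)+C\eps n+o(n),
\end{equation}
where $\cS_b$ is the family of possibilities for the piece $b$. If $b$ lies in liquid $X$ and has displacement $v$, then $\Phi_s(\cS_b)\le C-\tau_{s-f_X}(v)$ by \eqref{norm}.

\medskip\noindent
\emph{Step 4: the curve.} Join the endpoints of $\pi$ and the midpoints of the deleted steps, in their natural order. For a piece in an $AB$-cell, move perpendicularly to the interface, then along it, and then perpendicularly to the next point. For any other piece, use a straight segment. The resulting curve has length at most $2n$.

In a good $AB$-cell it covers the interface once for each traversing piece, so it gains $wG_{j(Q)}(s)$ there. The segment of a bulk piece stays in the same liquid and costs at most $\tau_{s-f_X}(v)+C$. The perpendicular parts, the interface in bad cells and the corner regions together cost at most $C\eps n+o(n)$. Prepend a segment from $(\frac12,\frac12)$, move that point to the origin, and rescale by $1/L$. We obtain a curve $\gamma$ with $|\gamma|\le3n/L$ and, by \eqref{skel},
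\[
\Phi_s(\cS)\le LW_s(\gamma)+C\eps n+o(n).
\]
Let $\eps\downarrow0$.
\end{proof}

\subsection{Lower bound}\label{s:low}

An \emph{$M$-crossing} is a curve from $(0,0)$ to a point $(M,y)\in\Z^2$ that begins and ends with a horizontal unit segment, and in between stays in $[1,M-1]\times\R$.

\begin{lemma}\label{l:real}
Let $s>f_A$ and $\eps>0$, and let $\gamma$ be an $M$-crossing. For all large $L$ there is a family $\cS$ of single strands from $(1,1)$ to $(ML,yL+1)$ inside $[1,ML]\times\Z$, of length $O(L)$, such that $\Phi_s(\cS)\ge L(W_s(\gamma)-\eps)$.
\end{lemma}

\begin{proof}
View the trace of $\gamma$ as a plane graph with straight edges, subdivided so that each edge lies in one side of a block or in the interior of one block. Draw an edge with $j=2$ as two parallel edges. All degrees are even, except that the two endpoints have degree $1$.

This graph has an Euler trail that does not cross itself. To see this classical fact, pair the edges at each vertex in a non-crossing way. This splits the graph into trails, all but one of which are closed. If there is more than one, then at some vertex two cyclically adjacent edges belong to different trails. Pair these two edges with each other, and likewise their former partners. This merges two trails and creates no crossing. Repeat.

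Fix a small $\delta>0$, magnify the graph by $L$, and shorten each edge by $\delta L$ at both ends. Fill an interface edge of multiplicity $j$ with side-by-side copies of a family $\cC_j(w,\mathbf m)$ that attains \eqref{Gdef} up to $\delta$. Fill a bulk edge with the strands of Lemma \ref{l:bulk}(ii), using two slightly displaced copies when $j=2$. These families occupy tubes of bounded width.For large $L$ the tubes are disjoint, each lies in the intended medium, and the end sites are fixed and accessible from outside the tubes. So we can connect the ends according to the Euler trail, and to the two prescribed endpoints, by fixed disjoint lattice paths outside the tubes, of total length $O(\delta L)$. The result is a family with $\Phi_s\ge L(W_s(\gamma)-O(\delta))$, where the implied constant does not depend on $\delta$.
\end{proof}

The definition of $\Gamma$ only provides favourable curves along a random sequence of lengths. As for greedy lattice animals \cite{GK}, we turn these into a strategy that can be repeated.

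\begin{lemma}\label{l:strat}
If $s>f_A$ and $\Gamma(s)>0$, then for some $M$ there is an $M$-crossing $\gamma(\Omega)$, depending on finitely many labels in the strip $[0,M]\times\R$, such that $\E W_s(\gamma(\Omega))>0$.
\end{lemma}

\begin{proof}
Put $a=\frac12\Gamma(s)$. Almost surely, for infinitely many integers $m$ there is a reduced curve from $0$ of length at most $m$ and gain at least $am$. Cut it at a leftmost point. Moving away from this point in each of the two directions, cut at the last rightmost point of the remainder, then at the last leftmost point of the new remainder, and so on, $J$ times.

This gives $2J$ arcs whose endpoints are their horizontal extremes, and two remainders. The successive horizontal spans are non-increasing, so the remainders have span at most $m/J$. Since the curve is reduced and $G_2\le2G_1$, its gain is at most the sum of the gains of these parts. So either one of the $2J$ arcs has gain at least $am/(4J)$, or a remainder has gain at least $am/4$. In the second case, prolong that remainder horizontally so that its endpoints become its extremes. This costs at most $Cm/J$, which is less than $am/8$ when $J$ is large.

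Let $E_{m,M}$ be the event that $[0,M]\times\R$ contains a curve from $0$ to $\{M\}\times\Z$ of length at most $4m$ and gain at least $\delta m$. For a suitable $\delta>0$, we have shown that a.s., for infinitely many $m$, one of $O(m^3)$ translates of such events occurs. By the Borel--Cantelli lemma, there are arbitrarily large $m$, and $M\le4m$, with $\P(E_{m,M})\ge m^{-5}$.

Let $F$ be the event that the same strip contains no curve from $0$ to $\{M\}\times\Z$ of length at most $5m$ and gain at least $\delta m/2$. For $\Omega\in E_{m,M}$, a witnessing curve meets at most $Cm$ blocks. By Lemma \ref{l:repair}, every $\Omega'\in F$ differs from $\Omega$ in at least $cm$ of them. Hence
\[
d(\Omega,F):=\sup_{\|b\|_2\le1}\ \inf_{\Omega'\in F}\ \sum_xb_x1\{\Omega(x)\ne\Omega'(x)\}\ge c\sqrt m .
\]
Talagrand's inequality \cite[Theorem 4.1.1]{Ta} states that $\P(F)\,\P(d(\cdot,F)\ge t)\le e^{-t^2/4}$. Thus $\P(F)\le m^5e^{-cm}$.

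Off $F$, choose a curve with gain at least $\delta m/2$. On $F$, choose the horizontal segment, whose gain is at least $-Cm$. Add a horizontal unit segment at both ends and translate. This is an $(M+2)$-crossing, with positive mean gain when $m$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{t:fe}}

(i) Write $\underline f$ and $\overline f$ for the lower and upper limits of $\frac1n\E_\omega\log Z^{\omega,\Omega}_{n,L}$. Proposition \ref{p:up} gives
\begin{equation}\label{fG}
\overline f\le s+3\Gamma(s),\qquad s>f_A.
\end{equation}
If $G_1(s)\le0$, then $G_2(s)\le0$ and hence $\Gamma(s)=0$. By Lemma \ref{l:G}, this is the case for large $s$.

Suppose that $\Gamma(s)>0$. Apply the rule of Lemma \ref{l:strat} in successive strips, each time starting where the previous crossing ended. The gains are i.i.d.\ with positive mean. Only finitely many curves and local configurations of labels occur, so Lemma \ref{l:real} applies to all of them at once, with $\eps$ equal to half the mean gain. Use as many strips as $n$ monomers allow, and finish with a straight piece of length $O(L)$. The number of strips tends to infinity, so the law of large numbers gives $\Phi_s(\cW_n)\ge-O(L)$. Thus $\underline f\ge s$.

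It remains to show that $\underline f\ge f_A$. Fix $m$ and move to the right along row $1$, inserting as many arches from $\cA_m$ as will fit in each oil block. Asymptotically a fraction $p$ of these blocks is oil, so the fraction of monomers outside the arches is at most $u_m/(pm)+o(1)$. Hence
\[
\underline f\ge f_A-Cm^{-1/2}-Cu_m/(pm).
\]
Let $m\to\infty$ and use $u_m=o(m)$. The three bounds, applied to countably many $s$, prove \eqref{var}. Convergence in mean follows because $\frac1n\log Z^{\omega,\Omega}_{n,L}$ is bounded.

\medskip\noindent
(ii) The flat model is a particular $\Omega$, so Proposition \ref{p:up} bounds its upper limit by $s$ whenever $G_1(s)\le0$. If $G_1(s)>0$, then \eqref{superadd} shows that its lower limit is at least $s$. The lower bound $f_A$ follows as in (i). This proves the formula for $f^\cI$. Since $G_1(s)\le0$ implies $\Gamma(s)=0$, we have $f\le f^\cI$.

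\medskip\noindent
(iii) Convexity is inherited from $\log Z^{\omega,\Omega}_{n,L}$. Couple the emulsions with densities $p$ and $p'$ so that the labels differ independently with probability $|p-p'|$. Fix $s>f_A$ and $\eps>0$. If $|p-p'|$ is small enough, then (P) and Lemma \ref{l:repair} give
\[
(1+8\eps)\,\Gamma(s;p')\ge\Gamma(s;p)-C\eps .
\]
Together with \eqref{fG}, this shows the following for every $\eta>0$: if $f(\alpha,\beta;p)\ge s+\eta$ and $|p-p'|$ is below a threshold that does not depend on $p$, then $f(\alpha,\beta;p')\ge s$. Since $p$ and $p'$ can be interchanged and $f\ge f_A$, continuity follows. \qed

\section{Analysis of the critical curve}

Theorem \ref{t:fe}(ii) and Lemma \ref{l:G} show that
\begin{equation}\label{flatcrit}
f^\cI>f_A\iff G_1(f_A)>0 .
\end{equation}
In that case $G_1(f^\cI)=0$, and $G_1(s)\ge f^\cI-s$ for $f_A<s\le f^\cI$. Recall also that $\Gamma(s)>0$ implies $f\ge s$.

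Suppose that $p\notin[p_c,1-p_c]$, and let $X$ be the majority liquid. A curve that meets $m$ blocks covers a length of at most $4m$ of interface. By Lemmas \ref{l:gap}, \ref{l:G} and \ref{l:bulk}(i), for large $m$ the gain of such a curve from $0$ is at most $8m\max\{G_1(s),0\}-c_0m(s-f_X)$. Therefore, for $s>f_A$,
\begin{equation}\label{crit}
8G_1(s)\le c_0(p)\,(s-f_X)\quad\Longrightarrow\quad f\le s .
\end{equation}
If $f^\cI>f_A$, then the condition in \eqref{crit} holds for $s$ slightly below $f^\cI$, by continuity. Thus
\begin{equation}\label{strict}
f<f^\cI\qquad\text{whenever }f^\cI>f_A\text{ and }p\notin[p_c,1-p_c].
\end{equation}

\subsection{Proof of Theorem \ref{t:curve}}

The function $f-f_A$ is non-negative, convex, and non-decreasing in $\beta$. If $\beta\le\log(2-e^{-\alpha})$, then $\E e^{\xi_1}\le1$, so $f=f_A$ by \eqref{xi} and Jensen's inequality. Hence $\cD$ is the closed region below a concave function $\beta_c$ with $\log(2-e^{-\alpha})\le\beta_c\le\alpha$. Such a function is continuous and non-decreasing on $[0,\infty)$. The same argument applies to the flat model.

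Next let $\alpha=\beta>0$. For closely related flat models, localization in this symmetric case is discussed in \cite{MRT,MW}. We give a proof for ours. Take the arches of $\cA_m$ based on row $2$, together with their reflections based on row $0$ and pointing down. One extra column on each side brings the ends of both kinds to height $1$, using four sites. Let $S_m$ be the number of $A$-monomers minus the number of $B$-monomers on the arch. Keeping only the better of the two kinds, we find
\[
\Phi_{f_A}(\cC_1(u_m+2,2m+4))\ge\tfrac12\alpha\,\E|S_m|-C\sqrt{u_m}.
\]
This is positive for large $m$, because $\E|S_m|\ge c\sqrt m$ and $u_m=o(m)$. So $f^\cI>f_A$. In the emulsion we now have $f_A=f_B$, and following the horizontal axis gives
\[
\Gamma(s)\ge2p(1-p)G_1(s)-\tau_{s-f_A}((1,0)).
\]
This is positive for $s$ close to $f_A$. Thus $f>f_A$, and $\beta_c(\alpha;p)<\alpha$.

Finally, $\cC_1(2,4)$ consists of two strands. One lies in the oil, and the other has its two middle sites in the water. Using the second exactly when both middle monomers are of type $B$ gives $\Phi_{f_A}(\cC_1(2,4))\ge\frac12\beta-4\kappa$. By \eqref{flatcrit}, $\beta_c^\cI\le8\kappa$. \qed

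\subsection{Supercritical case: proof of Theorem \ref{t:sup}}

The identity $\beta_c=\beta_c^\cI$ will follow from $f\le f^\cI$ and the lower bounds on $f$ below. We may assume that $\Delta=f^\cI-f_A>0$.

\medskip\noindent
(i) By continuity in $p$, we may take $p_c<p<1-p_c$. Then both liquids have an infinite cluster when corner contacts are allowed. Suppose that all components of the $AB$-interface were bounded. By planar duality, every box would be surrounded by a circuit of side-adjacent blocks that does not cross the interface. Such a circuit consists of one liquid and cannot be crossed by a cluster of the other, which is a contradiction.

So the interface contains an infinite self-avoiding path. Following it gives $\Gamma(s)\ge G_1(s)>0$ for all $s\in(f_A,f^\cI)$. Hence $f=f^\cI$.

\medskip\noindent
(ii) With positive probability, the block at the origin belongs to an infinite cluster of side-adjacent oil blocks. Explore this cluster by revealing one new neighbouring block at a time. The revealed labels are i.i.d. After $m$ steps we have therefore found a connected set of at most $m+1$ oil blocks, and $(1-p+o(1))m$ distinct sides of these blocks that belong to the interface.

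Go around a spanning tree on the centres of the oil blocks. For each of the sides just found, make a triangular detour from the centre of its oil block that covers this side once. This curve has length $O(m)$ and never enters the water. For $s=f_A+\sigma$ with $\sigma\le\min\{1,\Delta/2\}$, Lemma \ref{l:bulk}(i) shows that its gain is at least
\[
m\,\big[\tfrac12(1-p)\Delta-C\sigma^{1/3}+o(1)\big],
\]
where $C$ is an absolute constant. Since $\Gamma(s)$ is a.s.\ constant, it is positive for $\sigma=c(p)\min\{1,\Delta^3\}$. This proves the lower bound. The upper bound is \eqref{strict}. \qed

\subsection{Subcritical case: proof of Theorem \ref{t:sub}}

Part (i) is \eqref{strict}. For $\beta<\alpha$, write $g(\alpha,\beta)=G_1(f_A)$, which is finite by Proposition \ref{p:finite}. By \eqref{xi}, $g$ is non-increasing in $\alpha$ and convex in $\beta$. In particular, it is continuous in $\beta$ on $(-\infty,\alpha)$. Letting $s\downarrow f_A$ in \eqref{crit}, with $X=B$, we obtain
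\begin{equation}\label{subcrit}
16\,g(\alpha,\beta)\le c_0(p)\,(\alpha-\beta)\quad\Longrightarrow\quad f=f_A .
\end{equation}

\noindent
(ii) At $\beta=\beta_c^\cI(\alpha)$ we have $\beta<\alpha$ by Theorem \ref{t:curve}, and $g\le0$ by \eqref{flatcrit}. By continuity, \eqref{subcrit} still applies for slightly larger $\beta$.

\medskip\noindent
(iii) For fixed $\beta$, the left-hand side of the condition in \eqref{subcrit} stays bounded above as $\alpha\to\infty$, while its right-hand side diverges.

\medskip\noindent
(iv) If $\beta_c^\cI(\alpha)<\beta\le\alpha$, then $f(\alpha,\beta;p_c)>f_A$ by Theorem \ref{t:sup}. By continuity, the same is true for $p$ close to $p_c$. This gives the first limit.

For the second, fix $\beta<\alpha$, $\eps>0$ and $p_0<p_c$. By monotone coupling, Lemma \ref{l:gap} holds with the constant $c_0(p_0)$ for all $p\le p_0$. For small $p$, (P) shows that a curve from $0$ meeting $m$ blocks, with $m$ large, meets at most $\eps m$ oil blocks. It then covers a length of at most $4\eps m$ of interface. So in \eqref{subcrit} we may replace $g$ by $\eps g$ and $c_0(p)$ by $c_0(p_0)$. Taking $\eps$ small gives $f=f_A$ for all small $p$. \qed

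\subsection{Proof of Theorem \ref{t:path}}

By \eqref{conc}, sets $\cS_n\subset\cW_n$ that do not depend on $\omega$ have exponentially small probability under the path measure as soon as $\limsup_n\frac1n\Phi_f(\cS_n)<0$.

\medskip\noindent
(i) For small $t>0$, the point $(\alpha-t,\beta+t)$ is still in $\cD$. This change adds $t$ to every $\xi_i$ in \eqref{xi}. So, if $N$ is the number of monomers in water, then $e^{tN}$ has mean $e^{o(n)}$ under $P^{\omega,\Omega}_n$. Apply Markov's inequality.

\medskip\noindent
(ii) Fix $s\in(f_A,f)$. By Lemma \ref{l:crude}(ii), the strands with at most $cn$ crossings have
\[
\Phi_f\le C(1+cn)-(f-s)n .
\]
Take $c$ small.

\medskip\noindent
(iii) Take $s=f=f^\cI>f_A$, so that $G_1(s),G_2(s)\le0$. In the proof of Proposition \ref{p:up}, every site further than $R=2^{2J}$ from the interface belongs to a bulk piece or to a corner region. If there are more than $\eta n$ such sites, then the bulk pieces have total length at least $\eta n-o(n)$. Apply Lemma \ref{l:crude}(ii) to each $\cS_b$ in \eqref{skel}. The strands in question have
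\[
\Phi_f\le-\tfrac12(f-f_A)\eta n+C\eps n+o(n).
\]
Take $\eps$ small.

\medskip\noindent
(iv) A strand crosses the boundary of a given block at most $4L$ times. So by (ii) it visits at least $cn/L$ blocks. Apply Lemma \ref{l:gap} to the strand itself, rescaled by $1/L$. It follows that a positive fraction of the monomers is further than $L/4$ from the minority liquid, and hence from the interface. \qed

\end{document}
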